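\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Gradient estimates for time-dependent tug-of-war games]{Gradient estimates and sharp Lipschitz regularity for time-dependent tug-of-war games with varying probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic $C^{1,\gamma}$ estimate for value functions of the time-dependent tug-of-war with noise, when the exponent $p(x,t)$ is bounded, uniformly continuous in space and merely measurable in time. The estimate is new also for constant $p$ and for the time-independent game. Without an upper bound for $p$, we obtain Lipschitz continuity under a Dini condition on the probabilities. In dimensions $n\ge3$ this condition cannot be weakened, and the Lipschitz estimate also fails for a bounded measurable $p$.
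\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the interior regularity of the $p(x,t)$-game of Parviainen and Ruosteenoja \cite{PR}. They proved that the value functions are asymptotically H\"older continuous, with a small exponent, when $p$ is measurable, and asymptotically Lipschitz continuous when $p$ is constant. We first find the condition on the probabilities that separates these two behaviors, and then pass from Lipschitz to $C^{1,\gamma}$ estimates.

With step size $\eps$ and a bounded running payoff $f$, the value of the game obeys the dynamic programming principle (DPP)
\begin{equation}\label{dpp}
\begin{split}
u(x,t)={}&\frac{\alpha(x,t)}2\Big(\sup_{B_\eps(x)}u(\cdot,t-\tfrac{\eps^2}2)+\inf_{B_\eps(x)}u(\cdot,t-\tfrac{\eps^2}2)\Big)\\
&+\beta(x,t)\fint_{B_\eps(x)}u(y,t-\tfrac{\eps^2}2)\,dy+\eps^2f(x,t),
\end{split}
\end{equation}
where $\alpha=\frac{p-2}{p+n}$ and $\beta=\frac{n+2}{p+n}$. Solutions may jump at the scale $\eps$, so estimates between two points $(x,t)$ and $(z,t')$ are expressed in terms of
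\begin{equation}\label{dist}
d=|x-z|+|t-t'|^{1/2}+\eps .
\end{equation}

Our main result is Theorem \ref{C1}. If $p$ is bounded and its oscillation in $x$ is small at small scales, then
\[
|u(z,t')-u(x,t)-D_\eps u(x,t)\cdot(z-x)|\le Cd^{1+\gamma},
\]
where $D_\eps u$ is the discrete gradient. No regularity of $p$ in time is needed. For constant $p$, every exponent $\gamma$ below that of the limiting PDE is admissible (Theorem \ref{exponent}).

For arbitrary $p(x,t)\in[2,\infty]$, let $\omega\le1$ be a concave modulus of continuity of $\alpha$ in $x$. Theorem \ref{modulus} gives
\[
|u(x,t)-u(z,t')|\le C\,d\,\exp\Big(\int_d^1\frac{n\omega(s)}{4+n\omega(s)}\frac{ds}s\Big),\qquad d\le 1.
\]
This is a Lipschitz estimate if $\int_0^1\omega(s)\,ds/s<\infty$. For measurable $p$ it gives the explicit H\"older exponent $4/(n+4)$. In Theorem \ref{counter} we construct, for $n\ge3$ and every $\omega\not\equiv0$, a game whose values oscillate at the rate $d\exp(c\int_d^1\omega(s)\,ds/s)$. Thus the Dini condition is exactly what is needed for a Lipschitz estimate. Moreover, the H\"older estimate of \cite{PR} cannot be upgraded to a Lipschitz estimate even for bounded $p$. We do not know whether there are such examples in the plane, and we do not determine the best H\"older exponent for measurable $p$.

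The proofs start from the coupling method of Luiro and Parviainen \cite{LP}, in which two games are played at once. The obstacle to a gradient estimate is that the difference of two values satisfies no uniformly parabolic inequality. We therefore argue by compactness and stop the iteration at the scale $\eps$, as Avellaneda and Lin \cite{AL} did in homogenization. Following the scheme of Imbert and Silvestre \cite{IS}, we need a continuity estimate for $u-q\cdot x$ which is uniform in $q$. For large $q$ the players have no interest in pulling the two tokens together. We let the tokens be tugged in parallel, and leave it to the noise to make them meet. The limits inherit an inequality in doubled variables, and to this inequality we adapt an argument of Jin and Silvestre \cite{JS}.

The PDE behind the game is the normalized $p(x,t)$-parabolic equation
\begin{equation}\label{pde}
(n+p(x,t))u_t=\Delta u+(p(x,t)-2)\Delta_\infty^Nu,
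\end{equation}
where $\Delta^N_\infty u=|Du|^{-2}\langle D^2u\,Du,Du\rangle$. H\"older continuity of $Du$ was proved in \cite{JS} for constant $p$. Fang and Zhang \cite{FZ} treated $p\in C^1$, for the equation without the factor $n+p$. Our estimate gives this regularity for all limits of values under much weaker assumptions on $p$, together with uniform convergence of the discrete gradients.

Tug-of-war games go back to Peres, Schramm, Sheffield and Wilson \cite{PSSW} and Peres and Sheffield \cite{PS}. The versions with constant probabilities relevant here are due to Manfredi, Parviainen and Rossi \cite{MPR10,MPR12}. After \cite{PR}, Lipschitz estimates were obtained by Arroyo, Luiro, Parviainen and Ruosteenoja \cite{ALPR} for time-independent games with H\"older continuous probabilities, and by Han \cite{Han} for a time-dependent game with constant probabilities. Attouchi, Luiro and Parviainen \cite{ALP} proved weak convergence of gradients for a modified game. Blanc, Parviainen and Rossi \cite{BPR} established asymptotic $C^{1,\gamma}$ estimates for translation invariant, uniformly elliptic DPPs, and recorded the case of tug-of-war with noise as a well known open problem. Applied to time-independent solutions, Theorem \ref{C1} solves this problem.

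Section \ref{prel} contains the notation and two basic lemmas. The H\"older and Lipschitz estimates are proved in Section \ref{sec:lip}, and the gradient estimate in Section \ref{sec:grad}. Section \ref{sec:ex} gives the counterexample, with the computations postponed to the Appendix.

\section{Preliminaries}\label{prel}

Let $n\ge2$. We write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, $Q_r=Q_r(0,0)$ and $t^-=t-\eps^2/2$. For a symmetric matrix $X$, put $X[\xi]=\langle X\xi,\xi\rangle$. The functions $\alpha$ and $\beta=1-\alpha$ are Borel with values in $[0,1]$, and $f$ is bounded and Borel. An upper bound for $p$ is the same as a positive lower bound for $\beta$.

In the game, a token at $(x,t)$ moves to a point of $B_\eps(x)\times\{t^-\}$. With probability $\beta(x,t)$ this point is uniformly distributed. Otherwise it is selected by the winner of a fair coin toss. One player maximizes and the other minimizes the expected payoff. The value is the solution of \eqref{dpp} that agrees with the final payoff outside the game domain, see \cite[Section 2]{PR}. We only use the DPP.

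The DPP links only times that differ by a multiple of $\eps^2/2$. For instance, if $f=0$, every $\eps^2/2$-periodic function of $t$ satisfies it, so no interior estimate can compare other times. By a \emph{solution in $Q_r$} we therefore mean a bounded Borel function on $Q_r\cap(\R^n\times\frac{\eps^2}2\Z)$ which satisfies \eqref{dpp} whenever $B_\eps(x)\times\{t^-\}\subset Q_r$. Solutions are always evaluated at these lattice times. For a solution in $Q_2$ set
\[
\|u\|_*=\osc_{Q_2}u+\sup_{Q_2}|f|.
\]
Constant multiples of solutions are solutions, with $f$ multiplied accordingly. The function $u(x_0+rx,t_0+r^2t)$ is a solution with step size $\eps/r$ and running payoff bounded by $r^2\sup|f|$. We abbreviate
\[
\cM g(x)=\frac12\Big(\sup_{B_\eps(x)}g+\inf_{B_\eps(x)}g\Big),\qquad \cA g(x)=\fint_{B_\eps(x)}g .
\]

The first lemma says that oscillation in space controls oscillation in time. It is a variant of the barrier arguments in \cite[Lemma 4.3]{JS} and \cite[Section 4]{PR}.

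\begin{lemma}\label{time}
Let $u$ be a solution in $Q_r$, $r\ge2\eps$, and let $v=u-q\cdot x$ with $q\in\R^n$. If $\osc_{B_r}v(\cdot,t)\le A$ for all $t$, then $\osc_{Q_r}v\le11A+2r^2\sup|f|$.
\end{lemma}

\begin{proof}
Let $c=4A/r^2$ and $m(t)=\sup_{x\in B_r}(v(x,t)-c|x|^2)$. Then $v(0,t)\le m(t)\le v(0,t)+A$, and the supremum may be restricted to $B_{r/2}$. The function $P(x)=q\cdot x+c|x|^2$ satisfies $\cA P\le P+c\eps^2$. Also $\cM P\le P+c\eps^2$, because its infimum over a ball is at most its value at the point opposite to a maximum point. Hence $m(t)\le m(t^-)+(c+\sup|f|)\eps^2$, and for $t'<t$
\[
v(0,t)-v(0,t')\le9A+2r^2\sup|f|.
\]
The same holds for $-v$, and the claim follows.
\end{proof}

To compare two points $(x,t)$ and $(z,t)$, let $\alpha_*$ and $\beta_*$ be the smaller of the values of $\alpha$ and of $\beta$ at these points, and let $m=|\alpha(x,t)-\alpha(z,t)|$. Then $\alpha_*+\beta_*+m=1$. With $g=u(\cdot,t^-)$, the DPP gives
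\begin{equation}\label{split}
u(x,t)-u(z,t)\le\alpha_*I_1+\beta_*I_2+mI_3+2\eps^2\sup|f|,
\end{equation}
where
\[
I_1=\cM g(x)-\cM g(z),\qquad I_2=\cA g(x)-\cA g(z),
\]
and $I_3$ is $\cM g(x)-\cA g(z)$ if $\alpha(x,t)\ge\alpha(z,t)$, and $\cA g(x)-\cM g(z)$ otherwise. The next lemma lists the couplings used to estimate these terms.

\begin{lemma}\label{coupling}
Let $H$ be continuous on $\overline B_1\times\overline B_1$, and suppose that
\[
g(x+\eps a)-g(z+\eps b)\le H(a,b)\quad\text{for }a,b\in B_1.
\]
Put $H^s(a,b)=\frac12(H(a,b)+H(-a,-b))$. Then the following hold.
\begin{enumerate}
\item[(i)] $I_2\le\fint_{B_1}H^s(h,Rh)\,dh$ for every orthogonal matrix $R$.
\item[(ii)] $I_1\le H^s(a,b)$ if $(a,b)$ maximizes $H$.
\item[(iii)] $I_1\le H^s(a,b)$ if $a$ maximizes $\min_{b'}H(\cdot,b')$ and $-b$ maximizes $\min_{a'}H(a',\cdot)$.
\item[(iv)] $\cM g(x)-\cA g(z)\le\fint_{B_1}H^s(a,h)\,dh$ if $a$ maximizes $\fint_{B_1} H(\cdot,h)\,dh$, and $\cA g(x)-\cM g(z)\le\fint_{B_1}H^s(h,b)\,dh$ if $b$ maximizes $\fint_{B_1} H(h,\cdot)\,dh$.
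\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a change of variables. Write $\sup_x$, $\inf_x$ for the supremum and infimum of $g$ over $B_\eps(x)$, and similarly for $z$. For (ii), add the inequalities $\sup_x-\inf_z\le H(a,b)$ and $\inf_x-\sup_z\le H(-a,-b)$. For (iii), add
\begin{align*}
\sup\nolimits_x-\sup\nolimits_z&\le\max_{a'}\min_{b'}H(a',b')\le H(a,b),\\
\inf\nolimits_x-\inf\nolimits_z&\le\max_{b'}\min_{a'}H(a',b')\le H(-a,-b).
\end{align*}
For (iv), add $\sup_x-\cA g(z)\le\fint H(a,h)\,dh$ and $\inf_x-\cA g(z)\le\fint H(-a,-h)\,dh$. The last inequality is symmetric.
\end{proof}

The maximizers are easy to locate when $H$ is almost linear. Suppose that
\begin{equation}\label{linear}
|H(a,b)-H(0,0)-\eps(\xi\cdot a-\zeta\cdot b)|\le\eps\varkappa\quad\text{on }\overline B_1\times\overline B_1 .
\end{equation}
Then the vectors in (iii) satisfy
\begin{equation}\label{locate}
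\xi\cdot a\ge|\xi|-2\varkappa,\qquad\zeta\cdot b\ge|\zeta|-2\varkappa .
\end{equation}
Those in (ii) and (iv) satisfy \eqref{locate} with $-b$ in place of $b$. If $\xi\neq0$, the first inequality implies $|a-\xi/|\xi||^2\le4\varkappa/|\xi|$, and similarly for the second. Thus for $\xi=\zeta$ the tokens move in parallel in (iii), and in opposite directions in (ii).

\section{H\"older and Lipschitz estimates for $p(x,t)$-game}\label{sec:lip}

We first set up a comparison argument which is used both here and in the next section. The step function near the diagonal comes from \cite{LP}. Strictly concave, almost linear comparison functions were used for games in \cite{ALPR}, and earlier for PDEs by Ishii and Lions \cite{IL}. For Dini type conditions in couplings of diffusions, see \cite{PW}.

\subsection{The comparison function}
Let $\mu>0$ be locally Lipschitz on $(0,\infty)$, with
\begin{equation}\label{mu}
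\mu(s)\le\Lambda,\qquad s|\mu'(s)|\le\Lambda\mu(s)\qquad\text{for a.e. }s\in(0,1].
\end{equation}
Define $\phi$ by $\phi(0)=0$ and
\[
\phi'(s)=\exp\Big(\int_s^1\mu(r)\frac{dr}r\Big),
\]
assuming that $\phi'$ is integrable near $0$. Then $\phi$ is increasing and concave, $\phi''=-\mu\phi'/s$, and $\phi'\ge1$ on $(0,1]$.

Given $\eta\in(0,1)$, there is $N_0(\eta,\Lambda)\ge5$ such that for $N_0\eps\le s\le\frac1{10}$, $|e|=1$ and $|k|\le2$,
\begin{equation}\label{radial}
\frac{\phi(|se+\eps k|)+\phi(|se-\eps k|)}2\le\phi(s)+\frac{\eps^2\phi'(s)}{2s}J(k),
\end{equation}
where
\[
J(k)=(1+\eta)|k_\perp|^2-(1-\eta)\mu(s)(k\cdot e)^2,\qquad k_\perp=k-(k\cdot e)e .
\]
Indeed, concavity gives
\[
\phi(|se\pm\eps k|)\le\phi(s\pm\eps k\cdot e)+\phi'(s-2\eps)\frac{\eps^2|k_\perp|^2}{2(s-2\eps)},
\]
and by \eqref{mu} both $\phi'$ and $\phi''$ vary only by a factor $1+O(\eps/s)$ on the interval $[s-2\eps,s+2\eps]$.

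Fix $q,y\in\R^n$ and $L\ge50$. For $x\ne z$, let $s=|x-z|$, $e=(x-z)/s$ and
\begin{equation}\label{H}
H(a,b)=\eps q\cdot(a-b)+L\phi(|x-z+\eps(a-b)|)+100|x+\eps a-y|^2 .
\end{equation}
We attach a number to each term of \eqref{split}. Let $J_1=J(a-b)$, where $(a,b)$ is given by either (ii) or (iii) of Lemma \ref{coupling}. Let
\[
J_2=\fint_{B_1}J(2(h\cdot e)e)\,dh=-\frac{4(1-\eta)\mu(s)}{n+2},
\]
which corresponds to the reflection $R=I-2e\otimes e$ in (i). Finally, let $J_3$ be $\fint_{B_1}J(a-h)\,dh$ or $\fint_{B_1}J(h-b)\,dh$, according to the form of $I_3$, with $a$ or $b$ from (iv).

\begin{lemma}\label{alt}
Let $u$ be a solution in $Q_2$ with $\eps\le\frac1{10}$ and $|f|\le1$, and let $v=u-q\cdot x$ satisfy $\osc_{Q_2}v\le1$. Assume that $q=0$ or that $\beta\ge\beta_0>0$. Let $(y,t_0)\in Q_{3/2}$ and let $N\ge N_0$ be an integer. Then one of the following holds.
\begin{enumerate}
\item[(a)] $v(y,t_0)-v(z,t_0)\le CL\phi(|y-z|+\eps)$ for all $z\in B_2$. Here $C$ depends only on $n$, $N$ and, if $q\neq0$, on $\beta_0$.
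\item[(b)] There are $x,z$ and $t\le t_0$ such that $N\eps<s<\frac1{10}$,
\begin{equation}\label{contact}
100(|x-y|^2+t_0-t)<v(x,t)-v(z,t),
\end{equation}
and, for either choice of $J_1$,
\begin{equation}\label{bad}
\alpha_*J_1+\beta_*J_2+mJ_3>-304\,s/L .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0=2^{-n-2}$ if $q=0$, and $c_0=2^{-n-2}\beta_0$ otherwise. Put $S=7c_0^{-2N}L\phi(\eps)$ and
\[
\chi(s)=\begin{cases}S(1-c_0^{\lceil2s/\eps\rceil}),&0\le s\le N\eps,\\ S,&s>N\eps.\end{cases}
\]
The comparison function is $F=G+\chi(|x-z|)$, where
\[
G(x,z,t)=L\phi(|x-z|)+100(|x-y|^2+t_0-t).
\]
If $v(x,t)-v(z,t)\le F(x,z,t)$ for all $x,z\in B_2$ and $-4<t\le t_0$, then (a) holds. Otherwise let $t$ be the earliest lattice time at which this inequality fails, say at $(x,z)$. Then \eqref{contact} holds and $0\le F(x,z,t)<1$. Hence $0<s<\frac1{10}$, $|x-y|<\frac1{10}$ and $t_0-t<\frac1{100}$. In particular \eqref{split} is available, and the inequality does hold at time $t^-$.

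Suppose that $s\le N\eps$, and let $i=\lceil2s/\eps\rceil\in[1,2N]$. For $x'\in B_\eps(x)$ and $z'\in B_\eps(z)$, subadditivity of $\phi$ gives
\[
v(x',t^-)-v(z',t^-)\le A:=G(x,z,t)+6L\phi(\eps)+S .
\]
The bound improves to $A-Sc_0^{i-1}$ for the pairs
\begin{equation}\label{pairs}
x'=x+h,\qquad z'=z+\min\{s,\eps/2\}e+h,\qquad|h|<\eps/2 .
\end{equation}
These pairs match a fraction $2^{-n}$ of the two balls. Therefore
\[
I_2-q\cdot(x-z)\le A-2^{-n}Sc_0^{i-1}.
\]
The number $\cM g(x)-q\cdot x$ lies between the infimum and the supremum of $v(\cdot,t^-)$ over $B_\eps(x)$, and similarly at $z$. Hence $I_1$ and $I_3$ are at most $q\cdot(x-z)+A$. If $q=0$, we use \eqref{pairs} to estimate the terms $\inf_{B_\eps(x)}g$ and $\sup_{B_\eps(z)}g$, and obtain $I_1,I_3\le A-2^{-n-1}Sc_0^{i-1}$. In both cases \eqref{split} yields
\[
v(x,t)-v(z,t)\le A-2Sc_0^i+2\eps^2\le F(x,z,t)+7L\phi(\eps)-Sc_0^i\le F(x,z,t),
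\]
contrary to the choice of $(x,z,t)$.

Thus $s>N\eps$ and $\chi(s)=S=\max\chi$. Lemma \ref{coupling} applies to the function \eqref{H} increased by the constant $q\cdot(x-z)+100(t_0-t)+50\eps^2+S$. By \eqref{radial},
\[
H^s(a,b)\le H(0,0)+100\eps^2+\frac{L\eps^2\phi'(s)}{2s}J(a-b).
\]
Now \eqref{split} gives
\[
0<v(x,t)-v(z,t)-F(x,z,t)\le152\eps^2+\frac{L\eps^2\phi'(s)}{2s}(\alpha_*J_1+\beta_*J_2+mJ_3),
\]
and \eqref{bad} follows since $\phi'(s)\ge1$.
\end{proof}

In case (b), Taylor's formula shows that the function \eqref{H} satisfies \eqref{linear} with
\begin{equation}\label{xi}
\xi=\zeta=q+L\phi'(s)e,\qquad\varkappa=C(\Lambda)L\phi'(s)\Big(\frac1N+\frac1L\Big).
\end{equation}

\subsection{Modulus of continuity}
By a \emph{modulus} we mean a concave nondecreasing function $\omega:(0,\infty)\to[0,1]$. We do not require $\omega(0+)=0$. Thus the condition
\begin{equation}\label{omega}
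|\alpha(x,t)-\alpha(z,t)|\le\omega(|x-z|)\qquad\text{for all }x\neq z\text{ and all }t
\end{equation}
always holds with $\omega\equiv1$. Set
\[
\widehat\omega=\frac{n\omega}{4+n\omega},\qquad W(s)=\exp\Big(\int_{\min\{s,1\}}^1\widehat\omega(r)\frac{dr}r\Big).
\]

\begin{theorem}\label{modulus}
Let $u$ be a solution in $Q_2$, and let \eqref{omega} hold for a modulus $\omega$. Then for $(x,t),(z,t')\in Q_1$ and $d$ as in \eqref{dist},
\[
|u(x,t)-u(z,t')|\le C(n)\,d\,W(d)\,\|u\|_* .
\]
In particular, $u$ is always asymptotically H\"older continuous with exponent $4/(n+4)$, and it is asymptotically Lipschitz continuous if $\int_0^1\omega(s)\,ds/s<\infty$.
\end{theorem}

\begin{proof}
We may assume that $\|u\|_*=1$ and $\eps\le d<\frac1{10}$. Let
\[
\delta=\frac4{n+4},\qquad\eta=\frac\delta{2n},\qquad\mu(s)=\widehat\omega(s)+s^\delta,\qquad q=0 .
\]
The function $\mu$ is concave and nondecreasing, so \eqref{mu} holds with $\Lambda=2$. Since $\widehat\omega\le1-\delta$, we have $\phi'(r)\le CW(s)(s/r)^{1-\delta}$ for $r<s$. Thus $\phi(s)\le CsW(s)$.

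We claim that if $N$ and $L$ are large, depending on $n$ and $C_1$, then (b) of Lemma \ref{alt} cannot hold at points satisfying
\begin{equation}\label{extra}
|x-y|^2\le C_1\mu(s).
\end{equation}

For $J_1$ we use Lemma \ref{coupling} (ii). Let $(a,b)$ maximize $H$, and write $x-z+\eps(a-b)=s'e'$ with $|e'|=1$ and $s'>2\eps$. At this point the partial gradients of $H$ are
\[
\eps\big(L\phi'(s')e'+200(x+\eps a-y)\big)\quad\text{and}\quad-\eps L\phi'(s')e' .
\]
They do not vanish, so $a$ and $b$ are the unit vectors in their directions. Hence $b=-e'$ and $|a-e'|\le400(|x-y|+\eps)/L$. From $se=(s'-2\eps)e'-\eps(a-e')$ we get $|e-e'|\le|a-e'|$. By \eqref{extra} and $\eps^2\le s^\delta\le\mu(s)$,
\[
|a-b-2e|^2\le9|a-e'|^2\le C(C_1)\mu(s)/L^2 .
\]
For large $L$ this gives $J_1\le-2(1-\eta)\mu(s)\le J_2$.

By \eqref{locate} and \eqref{xi}, the vector $a$ or $-b$ in the definition of $J_3$ is as close to $e$ as we wish when $N$ and $L$ are large. Since
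\[
(n+2)\fint_{B_1}J(e-h)\,dh=(1+\eta)(n-1)-(1-\eta)(n+3)\mu(s),
\]
we can ensure that $(n+2)J_3\le n-1+n\eta-(1-\eta)(n+3)\mu(s)$. Altogether,
\[
(n+2)(\alpha_*J_1+\beta_*J_2+mJ_3)\le m(n-1+n\eta)-(1-\eta)\mu(s)\big(4+(n-1)m\big).
\]
Because $m\le\omega(s)\le1$,
\[
\widehat\omega(s)\big(4+(n-1)m\big)\ge nm\,\frac{4+(n-1)m}{4+nm}\ge nm\,\frac{n+3}{n+4}=m(n-1+\delta).
\]
Also $(1-\eta)(n-1+\delta)\ge n-1+n\eta$. Therefore
\[
\alpha_*J_1+\beta_*J_2+mJ_3\le-\frac{2s^\delta}{n+2},
\]
which contradicts \eqref{bad} for large $L$. This proves the claim.

We use the claim twice. First take $\omega\equiv1$. Then $\mu\ge1-\delta$, so \eqref{extra} follows from \eqref{contact}. Thus (a) holds, that is,
\[
u(y,t_0)-u(z,t_0)\le C(n)(|y-z|+\eps)^\delta\qquad\text{for }(y,t_0)\in Q_{3/2},\ z\in B_2 .
\]
Next take the given $\omega$, and let $(y,t_0)\in Q_{5/4}$. In case (b) we would have $(x,t)\in Q_{3/2}$. Then \eqref{contact} and the H\"older estimate would give $|x-y|^2\le C(n)s^\delta$, which implies \eqref{extra}. So (a) holds again, and this is the desired estimate on every time slice of $Q_{5/4}$.

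Finally, let $(x,t),(z,t')\in Q_1$ with $t'\le t$. Lemma \ref{time} in $Q_{2d}(x,t)\subset Q_{5/4}$, with $A=C\phi(5d)\le CdW(d)$, completes the proof.
\end{proof}

\section{Gradient estimate for $p(x,t)$-game}\label{sec:grad}

In this section $\beta\ge\beta_0>0$, and constants depend only on $n$ and $\beta_0$ unless stated otherwise. We write
\[
\lambda=\frac{\beta_0}{n+2},\qquad[\alpha]=\sup_{(x,t),(z,t)\in Q_2}|\alpha(x,t)-\alpha(z,t)| .
\]

\subsection{Compactness}
We begin with an estimate for the deviation of a solution from a plane. Its constant does not depend on the slope.

\begin{lemma}\label{planes}
Let $u$ be a solution in $Q_2$ with $|f|\le1$ and $[\alpha]\le\lambda/24$. Let $q\ne0$, and let $v=u-q\cdot x$ satisfy $\osc_{Q_2}v\le1$. Then $|v(x,t)-v(z,t')|\le Cd^{1/2}$ in $Q_1$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le d<\frac1{10}$. Parallel tugging costs almost nothing unless the vector $\xi$ in \eqref{xi} is small. This can happen only in a bounded range of dyadic scales, and there we make $\phi$ very concave.

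Let $\eta=\frac12$, $K=3/\lambda$, $R=4^{K+1}$ and $s_1=(L/|q|)^2$. Let $\psi$ equal $1$ on $[1/R,R]$, vanish outside $[1/(2R),2R]$, and be linear in $\log s$ in between. Put
\[
\mu(s)=\tfrac12+K\psi(s/s_1).
\]
Then \eqref{mu} holds with $\Lambda=\Lambda(K)$, independently of $s_1$. For $s\le1$,
\[
s^{-1/2}\le\phi'(s)\le(2R)^{2K}s^{-1/2},\qquad\phi'(s)\le2^Ks^{-1/2}\quad\text{if }s\ge Rs_1 .
\]

Suppose that (b) of Lemma \ref{alt} holds. Since $J(k)\le\frac32|k|^2\le6$, we have
\[
J_1\le6,\qquad\beta_*J_2\le-2\lambda\mu(s)\le-\lambda,\qquad mJ_3\le\lambda/4 .
\]
If $s_1/R\le s\le Rs_1$, then $2\lambda\mu(s)=\lambda+6$, and so $\alpha_*J_1+\beta_*J_2\le-\lambda$.

If $s>Rs_1$, then $L\phi'(s)\le|q|/2$. If $s<s_1/R$, then $L\phi'(s)\ge2|q|$. In both cases $|\xi|\ge L\phi'(s)/2$. Taking $(a,b)$ from Lemma \ref{coupling} (iii), we get $|a-b|^2\le C(1/N+1/L)$ from \eqref{locate} and \eqref{xi}. Hence $J_1\le\lambda/4$ for large $N$ and $L$.

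In all cases the left side of \eqref{bad} is at most $-\lambda/2$, which is impossible for large $L$. The choice of $N$ and $L$ does not depend on $q$. Thus (a) holds throughout $Q_{3/2}$, and Lemma \ref{time} handles the time direction as before.
\end{proof}

Call a sequence of solutions $u_j$ in $Q_2$, with slopes $q_j\in\R^n$, \emph{admissible} if $\beta_j\ge\beta_0$,
\[
\eps_j+[\alpha_j]+\sup|f_j|\to0,
\]
the functions $v_j=u_j-q_j\cdot x$ satisfy $v_j(0,0)=0$ and $\osc_{Q_2}v_j\le1$, and either
\[
\text{(A) }\ q_j=0\ \text{ for all }j,\qquad\text{or}\qquad\text{(B) }\ |q_j|\to\infty\ \text{ and }\ q_j/|q_j|\to e .
\]
By Theorem \ref{modulus} or Lemma \ref{planes}, the $v_j$ are asymptotically equicontinuous in $Q_1$. By the Arzel\`a--Ascoli argument of \cite[Lemma 4.2]{MPR12}, a subsequence converges, uniformly on the lattice points of $Q_1$, to a uniformly continuous function $v$. We call $v$ an \emph{admissible limit}.

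The $\alpha_j$ may oscillate wildly in time, and we do not identify an equation for $v$. It suffices to remember that two tokens at the same time level use nearly the same probabilities.

\begin{lemma}\label{twopoint}
Let $v$ be an admissible limit and let $\Psi$ be smooth. Suppose that $v(x,t)-v(z,t)-\Psi(x,z,t)$ has a local maximum at a point of $B_1\times B_1\times(-1,0)$. Then there are $\bar\alpha\in[0,1-\beta_0]$ and $a,b\in\overline B_1$ such that at this point
\[
\Psi_t\le\bar\alpha\,D^2\Psi[(a,b)]+\frac{1-\bar\alpha}{n+2}\sum_{i=1}^nD^2\Psi[(e_i,e_i)],
\]
where $D^2\Psi$ is the Hessian in $(x,z)$. In case (A), $a\cdot D_x\Psi=|D_x\Psi|$ and $-b\cdot D_z\Psi=|D_z\Psi|$. In case (B), $a=b=e$.
\end{lemma}

\begin{proof}
After adding a quartic term to $\Psi$, the maximum is strict. Let $A_j$ be the supremum of $v_j(x,t)-v_j(z,t)-\Psi$ over a small fixed neighborhood, and choose $(x_j,z_j,t_j)$ where it is attained up to $\eps_j^3$. These points converge to the maximum point. Lemma \ref{coupling} applies with
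\[
H(a,b)=A_j+q_j\cdot(x_j-z_j+\eps_j(a-b))+\Psi(x_j+\eps_ja,z_j+\eps_jb,t_j^-).
\]
The linear terms cancel in $H^s$, so that
\[
H^s(a,b)=u_j(x_j,t_j)-u_j(z_j,t_j)+\frac{\eps_j^2}2\big(D^2\Psi[(a,b)]-\Psi_t\big)+O(\eps_j^3),
\]
with an error independent of $q_j$. In \eqref{split} use (i) with $R=I$, (iii) and (iv). Divide by $\eps_j^2/2$ and pass to a subsequence along which $\alpha_*$ and the vectors from (iii) converge. Since $m\to0$ and $f_j\to0$, this gives the inequality. The properties of $a$ and $b$ follow from \eqref{locate} with $\xi=q_j+D_x\Psi$, $\zeta=q_j-D_z\Psi$ and $\varkappa=O(\eps_j)$.
\end{proof}

\subsection{Improvement of flatness}
Let
\[
\cP(X)=\sup\{\operatorname{tr}(AX):\lambda I\le A\le I\}.
\]
We call a continuous function $w$ a \emph{subsolution} if $w_t\le\cP(D^2w)$ in the viscosity sense. We need two facts from the Krylov--Safonov theory, see \cite{W,ISnotes}. The second is a consequence of the weak Harnack inequality.
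\begin{enumerate}
\item[(K1)] If $w$ and $-w$ are subsolutions in $Q_1$, then $\|w\|_{C^{\gamma_0}(Q_{1/2})}\le C\sup_{Q_1}|w|$, where $\gamma_0>0$ and $C$ depend on $n$ and $\lambda$.
\item[(K2)] For every $\nu>0$ there are $\tau,c>0$, depending on $n,\lambda,\nu$, such that any subsolution $w\le0$ in $Q_1$ with $|\{w\le-1\}|\ge\nu$ satisfies $w\le-c$ in $Q_\tau$.
\end{enumerate}

The next lemma says that every admissible limit has a linear blow-up. Jin and Silvestre \cite{JS} work with functions of the form $Du\cdot e+c|Du|^2$ and differentiate a regularized equation. We replace this function by a sup-convolution, to which Lemma \ref{twopoint} applies.

\begin{lemma}\label{blowup}
For every admissible limit $v$ there are $\bar q\in\R^n$ and $r_k\to0$ such that
\[
\sup_{-r_k^2<t\le0}\ \osc_{B_{r_k}}\big(v(\cdot,t)-\bar q\cdot x\big)=o(r_k).
\]
\end{lemma}

\begin{proof}
\emph{Case (B).} Fix a small $h\in\R^n$ and let $w(z,t)=v(z+h,t)-v(z,t)$. Suppose that $w-\vp$ has a strict local maximum, where $\vp$ is smooth. Apply Lemma \ref{twopoint} with $\Psi=\vp(z,t)+k|x-z-h|^2$ and let $k\to\infty$. Since $a=b$, the penalty term contributes nothing, and we get $\vp_t\le\cP(D^2\vp)$. So $w$ is a subsolution. Replacing $h$ by $-h$ shows that $-w$ is one too.

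The iteration of (K1) on incremental quotients from \cite[Section 5.3]{CC}, carried out in the space variables, shows that $v$ is Lipschitz in $x$ in a smaller cylinder. One more application of (K1), to $w/|h|$, shows that $Dv$ is H\"older continuous in $(x,t)$ near $(0,0)$. Take $\bar q=Dv(0,0)$.

\emph{Case (A).} Theorem \ref{modulus}, with the constant moduli $[\alpha_j]\to0$, gives
\begin{equation}\label{limlip}
|v(x,t)-v(z,t')|\le C(|x-z|+|t-t'|^{1/2}).
\end{equation}
Let $\ell(r)=\|Dv\|_{L^\infty(Q_r)}$ and $\ell_0=\lim_{r\to0}\ell(r)$. If $\ell_0=0$, take $\bar q=0$. Otherwise let $r_k\to0$ and
\[
V_k(x,t)=\frac{v(r_kx,r_k^2t)}{r_k\ell(2r_k)} .
\]
These functions are $1$-Lipschitz in $x$ in $Q_2$. They satisfy the conclusion of Lemma \ref{twopoint} there, since it is invariant under scaling. As $\ell(r_k/k)/\ell(2r_k)\to1$, there are points $(z_k,t_k)\in Q_{1/k}$ at which $V_k$ is differentiable in $x$ and, along a subsequence, $DV_k(z_k,t_k)\to e$ with $|e|=1$.

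For $0<h<\frac15$ and $(z,t)\in Q_1$ define the continuous function
\[
w(z,t)=\max_{|\xi|\le3}\Big\{\frac{V_k(z+h(e+\xi),t)-V_k(z,t)}h-\frac{|\xi|^2}2\Big\}.
\]
The expression in braces is at most $1+|\xi|-|\xi|^2/2$. Hence $w\le\frac32$, and where $w>\frac54$ every maximizer satisfies $\frac14<|\xi|<2$.

Let a smooth $\vp$ touch $w$ from above at an interior point $(z,t)$ where $w>\frac54$, and let $\xi$ be a maximizer. Then Lemma \ref{twopoint} applies at $(z+h(e+\xi),z,t)$ with
\[
\Psi(x,z,t)=\frac{|x-z-he|^2}{2h}+h\vp(z,t).
\]
There $D_x\Psi=\xi$ and $-D_z\Psi=\xi-hD\vp$. Consequently
\[
|a-b|\le2h|D\vp|/|\xi|\le8h|D\vp|,
\]
and this is true also when $\xi=hD\vp$. Since $D^2\Psi[(a,b)]=|a-b|^2/h+hD^2\vp[b]$, we obtain
\[
\vp_t\le\cP(D^2\vp)+64|D\vp|^2 .
\]
With $K=64/\lambda$, it follows that $\exp(Kw)$ is a subsolution in $\{w>\frac54\}$. Therefore
\[
U=\exp\big(K\max\{w,\tfrac54\}\big)-\exp\big(\tfrac32K\big)\le0
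\]
is a subsolution in $Q_1$. At points of spatial differentiability of $V_k$,
\[
\lim_{h\to0}w=DV_k\cdot e+\tfrac12|DV_k|^2\le\tfrac32-\tfrac12|DV_k-e|^2 .
\]

We claim that $DV_k\to e$ in measure in $Q_1$. If not, there is $\nu>0$ with $|\{|DV_k-e|>\nu\}|>2\nu$ for infinitely many $k$. For each such $k$ and all small $h$ we have $|\{U\le-c_1\}|\ge\nu$, with $c_1>0$ independent of $k$ and $h$. By (K2), $U\le-cc_1$ in $Q_\tau$. But $U(z_k,t_k)\to0$ when first $h\to0$ and then $k\to\infty$. This proves the claim.

By \eqref{limlip}, a subsequence of $V_k$ converges uniformly in $Q_1$. The limit has spatial gradient $e$, so it differs from $e\cdot x$ by a function of $t$. Take $\bar q=\ell_0e$.
\end{proof}

\begin{lemma}\label{flat}
There is $\sigma\in(0,\frac14]$ with the following property. Let $u$ be a solution in $Q_2$ with $\eps,[\alpha],\sup|f|\le\sigma$, and let $\osc_{Q_2}(u-q\cdot x)\le1$ for some $q\in\R^n$. Then there are $r\in[\sigma,\frac12]$ and $q'\in\R^n$ such that
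\[
\osc_{Q_{2r}}(u-q'\cdot x)\le r/2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j,q_j$ for $\sigma=1/j$, and we may assume that $u_j(0,0)=0$. After passing to a subsequence, either $u_j$ is admissible of type (B), or $q_j$ converges. In the latter case a fixed multiple of $u_j$ is admissible of type (A). In both cases a subsequence of $u_j-q_j\cdot x$ converges uniformly in $Q_1$ to a function $v$ which satisfies the conclusion of Lemma \ref{blowup}.

Choose $r\le\frac12$ such that $\osc_{B_{2r}}(v(\cdot,t)-\bar q\cdot x)\le r/30$ for $-4r^2<t\le0$. By Lemma \ref{time},
\[
\osc_{Q_{2r}}\big(u_j-(q_j+\bar q)\cdot x\big)\le\tfrac{11}{30}r+o(1).
\]
For large $j$ this contradicts the choice of $u_j$.
\end{proof}

We can now prove the main theorem. The discrete gradient is
\[
D_\eps u(x,t)=\Big(\frac{u(x+\eps e_i,t)-u(x,t)}\eps\Big)_{i=1}^n .
\]

\begin{theorem}\label{C1}
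For every $\beta_0\in(0,1]$ there are $\gamma,\sigma\in(0,1)$, depending only on $n$ and $\beta_0$, such that the following holds. Let $u$ be a solution in $Q_2$ with $\eps\le\frac12$ and $\beta\ge\beta_0$. Suppose that for some $r_0>0$
\[
|\alpha(x,t)-\alpha(z,t)|\le\sigma\qquad\text{whenever }|x-z|\le r_0 .
\]
Then for $(x,t),(z,t')\in Q_1$ and $d$ as in \eqref{dist},
\begin{align*}
|D_\eps u(x,t)|&\le C\|u\|_*,\\
|D_\eps u(x,t)-D_\eps u(z,t')|&\le Cd^\gamma\|u\|_*,\\
|u(z,t')-u(x,t)-D_\eps u(x,t)\cdot(z-x)|&\le Cd^{1+\gamma}\|u\|_*,
\end{align*}
where $C=C(n,\beta_0,r_0)$.
\end{theorem}

\begin{proof}
Take $\sigma$ from Lemma \ref{flat} and define $\gamma$ by $\sigma^\gamma=\frac12$. Assume that $\|u\|_*=1$, fix $(x,t)\in Q_1$, and denote the running space variable by $y$. Let $R_0=\min\{r_0/4,1/2\}$, $q_0=0$ and $E_k=2^{-k}/(\sigma R_0)$. We construct $R_k$ and $q_k$ with $\sigma R_k\le R_{k+1}\le R_k/2$ and
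\[
\osc_{Q_{2R_k}(x,t)}(u-q_k\cdot y)\le E_kR_k .
\]
This holds for $k=0$. If it holds for $k$ and $\eps\le\sigma R_k$, consider
\[
u(x+R_k\,\cdot\,,t+R_k^2\,\cdot\,)/(E_kR_k).
\]
Its running payoff is bounded by $R_k/E_k\le R_0/E_0\le\sigma$, so Lemma \ref{flat} provides $R_{k+1}$ and $q_{k+1}$. The construction stops when $R_k<\eps/\sigma$.

Since $2^{-k}\le(R_k/R_0)^\gamma$, for every $r\in[2\eps,1]$ there is $q(r)$ such that
\begin{equation}\label{camp}
\osc_{Q_r(x,t)}(u-q(r)\cdot y)\le Cr^{1+\gamma}.
\end{equation}
Indeed, take $q(r)=0$ if $r>2R_0$. Otherwise use the last $k$ with $2R_k\ge r$, for which $R_k\le r/\sigma$.

From \eqref{camp} we get $|q(r)-q(r')|\le Cr^\gamma$ for $r/2\le r'\le r$, and also $|q(2\eps)-D_\eps u(x,t)|\le C\eps^\gamma$. Summing over dyadic scales, we see that \eqref{camp} holds with $q(r)$ replaced by $D_\eps u(x,t)$. The choice $r=1$ gives the first estimate, and with it the other two when $d>\frac14$.

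Let $d\le\frac14$ and $t'\le t$. Then $Q_{2d}(z,t')\subset Q_{4d}(x,t)$. This gives the third estimate, and a comparison of the two planes in the smaller cylinder gives the second. The case $t'>t$ follows by exchanging the points and using the second estimate.
\end{proof}

A solution of the time-independent DPP $u=\alpha(x)\cM u+\beta(x)\cA u+\eps^2f(x)$ is a stationary solution of \eqref{dpp}. Hence Theorem \ref{C1} covers the usual tug-of-war with noise, for constant or continuous $p(x)\in[2,\infty)$.

\begin{corollary}
Let $u_j$ satisfy the assumptions of Theorem \ref{C1} with fixed $\beta_0$ and $r_0$, with $\eps_j\to0$, and with $\|u_j\|_*$ bounded. If $u_j\to u$ uniformly in $Q_1$ and $u$ is continuous, then $Du$ exists and is $\gamma$-H\"older continuous in the parabolic distance, and $D_{\eps_j}u_j\to Du$ uniformly in $Q_1$.
\end{corollary}

\begin{proof}
By the first two estimates, every subsequence of $D_{\eps_j}u_j$ has a further subsequence that converges uniformly to a $\gamma$-H\"older continuous function. By the third estimate, this function is $Du$.
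\end{proof}

So the game cannot be more regular than the PDE. For constant $p$, the converse holds up to an arbitrarily small loss.

\begin{theorem}\label{exponent}
Let $p\in[2,\infty)$ be constant and $0<\gamma<\gamma'\le1$. Suppose that the spatial gradient of every viscosity solution of \eqref{pde} is locally $\gamma'$-H\"older continuous in the parabolic distance. Then the estimates of Theorem \ref{C1} hold with the exponent $\gamma$ and $C=C(n,p,\gamma)$.
\end{theorem}

\begin{proof}
Consider admissible sequences with this constant $p$. Limits of type (A) are viscosity solutions of \eqref{pde}. This is the convergence argument of \cite{MPR10} and \cite[Section 5]{PR}, which is local and allows errors $o(\eps^2)$ in the DPP. For limits of type (B) we have $\bar\alpha=\alpha$ in Lemma \ref{twopoint}. The bounded difference quotients in the proof of Lemma \ref{blowup} then solve $w_t=\alpha D^2w[e]+\frac\beta{n+2}\Delta w$, so $Dv$ is smooth near $(0,0)$.

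Thus Lemma \ref{blowup} holds with $o(r_k^{1+\gamma})$ in place of $o(r_k)$. The proof of Lemma \ref{flat} then gives $r^{1+\gamma}$ in place of $r/2$, with $\sigma=\sigma(n,p,\gamma)$. In the proof of Theorem \ref{C1}, take $E_k=E_0(R_k/R_0)^\gamma$.
\end{proof}

\section{Counterexample to Lipschitz estimate}\label{sec:ex}

We now show that the modulus in Theorem \ref{modulus} is optimal, up to the constant in the exponent. We construct a function $u$ with
\[
\Delta_\infty^Nu<u_t<\frac{\Delta u}{n+2}
\]
and read the probabilities off from the equation. Prescribing a singular solution first and the coefficients afterwards is a familiar device for linear equations, see Silvestre \cite{S}. Here only one scalar coefficient is at our disposal, and it must have a given modulus of continuity.

\begin{theorem}\label{counter}
Let $n\ge3$. There are $c,C>0$, depending only on $n$, with the following property. For every modulus $\omega\not\equiv0$ there are a function $\alpha$ with values in $[\frac12,1)$ satisfying \eqref{omega}, and a continuous final payoff bounded by $C$, such that the values $u_\eps$ of the game in $B_2\times(-4,0)$ with $f=0$ converge locally uniformly to a function $u$ with
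\begin{equation}\label{lower}
u(re_1,t)-u(-re_1,t)\ge2r\exp\Big(c\int_r^1\omega(s)\frac{ds}s\Big)
\end{equation}
for $0<r<1$ and $-cr^2\le t<0$. If $\omega$ is constant, then $p$ is bounded.
\end{theorem}

If $\int_0^1\omega(s)\,ds/s=\infty$, then \eqref{lower} rules out an estimate
\[
|u_\eps(x,t)-u_\eps(z,t)|\le C'(|x-z|+\eps)\quad\text{in }Q_1
\]
with $C'$ independent of $\eps$. For $\omega\equiv1$ we have $2<\inf p\le\sup p<\infty$, and even the H\"older estimates with exponent larger than $1-c$ fail. In particular, when $n\ge3$, neither the oscillation condition nor the lower bound for $\beta$ can be dropped from Theorem \ref{C1}.

\begin{proof}
We first smooth the modulus. Fix a smooth probability density $\psi$ supported in $(\frac12,1)$, and for a small $\theta_0\in(0,\frac12]$ let
\[
\theta(s)=\theta_0\int\omega(sr)\psi(r)\,dr .
\]
Then $\theta$ is positive, smooth and concave, and
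\begin{equation}\label{theta}
\tfrac12\theta_0\omega\le\theta\le\theta_0\omega,\qquad0\le s\theta'\le\theta,\qquad s^j|\theta^{(j)}|\le C_j\theta .
\end{equation}

Write $x=(x_1,x')$. The constants $M,K\ge1$ and $\kappa,\eta\in(0,\frac12]$ below depend only on $n$ and are chosen in the Appendix. For $t\le0$ and $(x,t)\ne(0,0)$ define $\rho=\rho(x,t)>0$ by
\begin{equation}\label{rho}
\rho^2=|x'|^2+\theta(\rho)(x_1^2-Mt).
\end{equation}
The right side divided by $\rho^2$ decreases strictly from $\infty$ to $0$, so $\rho$ is well defined. By \eqref{theta},
\begin{equation}\label{implicit}
\rho\le2\rho-\theta'(\rho)(x_1^2-Mt)\le2\rho .
\end{equation}
Hence $\rho$ is smooth and $|D\rho|\le2$. Set
\[
g(s)=\exp\Big(\eta^2\int_s^1\theta(r)\frac{dr}r\Big),\qquad\Phi(s)=\int_0^sg(r)\sqrt{\theta(r)}\,dr,
\]
and
\begin{equation}\label{u}
u(x,t)=x_1g(\rho)+\eta\Big(K\Phi\big(\sqrt{|x'|^2+\kappa^2\rho^2}\big)-\Phi(\rho)\Big).
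\end{equation}
The Appendix shows that for all small $\theta_0$ we have $Du\ne0$ and $\Delta u>(n+2)\Delta^N_\infty u$ when $t<0$, and that
\[
\beta:=\frac{u_t-\Delta_\infty^Nu}{\frac1{n+2}\Delta u-\Delta_\infty^Nu}
\]
satisfies
\begin{equation}\label{beta}
C_2^{-1}\theta(\rho)\le\beta\le C_2\theta(\rho),\qquad|D\beta|\le C_2\theta(\rho)/\rho,
\end{equation}
with $C_2=C_2(n)$. Fix such a $\theta_0=\theta_0(n)\le1/(3C_2)$ and put $\alpha=1-\beta$. Then $\frac12\le\alpha<1$ and
\begin{equation}\label{classical}
u_t=\alpha\Delta_\infty^Nu+\frac\beta{n+2}\Delta u\qquad\text{for }t<0 .
\end{equation}
If $\omega$ is constant, \eqref{beta} shows that $\inf\beta>0$.

To verify \eqref{omega}, let $r=|x-z|$. If $\rho(\cdot,t)\ge r$ on the segment $[x,z]$, then \eqref{beta} and the monotonicity of $\theta(s)/s$ give $|\beta(x,t)-\beta(z,t)|\le C_2\theta(r)$. Otherwise $\rho\le3r$ on the segment, and both values of $\beta$ lie in $(0,3C_2\theta(r)]$. In either case the difference is at most $\omega(r)$.

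Next we bound $u$ in $\overline B_3\times[-5,0]$. Since $\rho^2\le|x|^2-Mt$ and $g(s)\le\max\{1,s^{-1/4}\}$, the terms with $\Phi$ are bounded by $C(n)$ and tend to zero at the origin. If $\rho\ge1$, then $g(\rho)\le1$. If $\rho\le1$, then $\theta(\rho)\ge\theta(1)\rho$, and \eqref{rho} gives $\rho\ge\theta(1)x_1^2$. Thus
\[
|x_1|g(\rho)\le|x_1|\big(\theta(1)x_1^2\big)^{-\theta(1)/4}\le C|x_1|^{1/2}.
\]
So $u$ extends continuously to the origin and $|u|\le C(n)$. We take $u$ as the final payoff.

Fix $t_1<0$. In $\overline B_3\times[-5,t_1]$ the function $u$ is smooth with nonvanishing gradient. Hence the expansions
\[
\cM u=u+\frac{\eps^2}2\Delta_\infty^Nu+o(\eps^2),\qquad\cA u=u+\frac{\eps^2}{2(n+2)}\Delta u+o(\eps^2)
\]
hold uniformly, see \cite{MPR10}. By \eqref{classical}, $u$ satisfies the DPP up to a uniform error $o(\eps^2)$. The right side of the DPP is monotone in $u$ and commutes with adding constants, and there are $O(\eps^{-2})$ time steps. Therefore $u_\eps\to u$ uniformly for $t\le t_1$.

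Finally, $\rho$ is even in $x_1$, so the left side of \eqref{lower} equals $2rg(\rho(re_1,t))$. If $-t\le r^2/M$, then $\rho(re_1,t)^2\le2\theta_0r^2\le r^2$. Since $g$ is decreasing, \eqref{lower} holds with $c=\min\{\eta^2\theta_0/2,1/M\}$.
\end{proof}

\section*{Appendix}

Here we choose the constants in \eqref{u} and prove \eqref{beta}. Fix a point with $t<0$, and let $\bar\rho,\bar\theta,\bar g$ be the values of $\rho,\theta(\rho),g(\rho)$ there. We use the variables
\[
y_1=\sqrt{\bar\theta}\,x_1/\bar\rho,\qquad y'=x'/\bar\rho,\qquad\tau=\bar\theta t/\bar\rho^{\,2}.
\]
The symbols $D'$ and $\Delta'$ refer to $y'$, and all bounds are meant at the fixed point.

The function $R=\rho/\bar\rho$ solves
\[
R^2=|y'|^2+\bar\theta^{-1}\theta(\bar\rho R)(y_1^2-M\tau),
\]
and at the fixed point $R=1$ and $|y|^2-M\tau=1$. By \eqref{theta} and \eqref{implicit}, the derivatives of $R$ with respect to $(y,M\tau)$ up to order three are bounded by $C(n)$, and $-R_\tau\ge M/2$.

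Let $P(s)=\Phi(\bar\rho s)/(\bar g\bar\rho\sqrt{\bar\theta})$. Since $s\Phi''/\Phi'=s\theta'/(2\theta)-\eta^2\theta$, we have
\[
P'(1)=1,\qquad s|P''|\le\tfrac12P',\qquad s^2|P'''|\le CP' .
\]
With $Z=|y'|^2+\kappa^2R^2$, formula \eqref{u} becomes
\[
u=\bar gx_1+\eta\bar g\bar\rho\sqrt{\bar\theta}\,V,\qquad V=V^1+KV^2+V^3,
\]
where
\[
V^1=-P(R),\qquad V^2=P(\sqrt Z),\qquad V^3=\frac{y_1}{\eta\bar\theta}\Big(\frac{g(\bar\rho R)}{\bar g}-1\Big).
\]

\emph{The first term.} We have $V^1_\tau\ge M/2$ and $|V^1_{11}|+|\Delta'V^1|\le C_0$, with $C_0=C_0(n)$ independent of $M$. Choose $M=2C_0+6$. Then $V^1_\tau-V^1_{11}\ge3$.

\emph{The second term.} Write $V^2=\Theta(Z)$. Then $\Theta'(1)=\frac12$ and
\[
-\tfrac34\Theta'\le Z\Theta''\le-\tfrac14\Theta'.
\]
Since $\kappa^2\le Z\le2$, it follows that $\frac14\le\Theta'(Z)\le\kappa^{-3/2}$. Moreover,
\begin{gather*}
|Z_\tau|+|Z_1|+|Z_{11}|\le C\kappa^2,\\
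\Delta'Z\ge2(n-1)-C\kappa^2,\qquad|D'Z|^2\le(4+C\kappa)Z .
\end{gather*}
Therefore $|V^2_\tau|+|V^2_{11}|\le C\kappa^{1/2}$ and, for small $\kappa$,
\[
\Delta'V^2\ge\Theta'(Z)\big(2(n-1)-3-C\kappa\big)\ge\tfrac18 .
\]
This is the only place where $n\ge3$ is used. Choose $K=8(C_0+2)$, and then $\kappa$ so small that also $K(|V^2_\tau|+|V^2_{11}|)\le1$.

\emph{The third term.} Since $sg'=-\eta^2\theta g$, the derivatives of $V^3$ up to order three are bounded by $C\eta$.

Altogether, the derivatives of $V$ of orders one to three are bounded by $C(n)$, uniformly in $\eta$ and $\theta_0$, and
\[
V_\tau-V_{11}\ge2-C\eta,\qquad\Delta'V\ge2-C\eta .
\]

We return to $u$. Its gradient is
\[
Du=\bar g\big(1+\eta\bar\theta V_1,\ \eta\sqrt{\bar\theta}\,D'V\big),
\]
which does not vanish for small $\eta$. With $E=\eta\bar g\sqrt{\bar\theta}/\bar\rho$, we have
\[
u_t=E\bar\theta V_\tau,\qquad\Delta u=E(\Delta'V+\bar\theta V_{11}),\qquad\Delta_\infty^Nu=E\bar\theta\,\mathcal N,
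\]
where
\[
\mathcal N=\frac{D^2_yV[(1+\eta\bar\theta V_1,\ \eta D'V)]}{(1+\eta\bar\theta V_1)^2+\eta^2\bar\theta|D'V|^2}=V_{11}+O(\eta).
\]
Hence, in a neighborhood of the fixed point,
\[
\beta=(n+2)\bar\theta\,\frac{V_\tau-\mathcal N}{\Delta'V+\bar\theta V_{11}-(n+2)\bar\theta\mathcal N}.
\]
Fix $\eta=\eta(n)$ small. For all small $\theta_0$, both the numerator and the denominator of the last fraction lie in $[1,C(n)]$, and their gradients in $y$ are bounded by $C(n)$. Since $|D_x\beta|\le|D_y\beta|/\bar\rho$, this proves \eqref{beta}.

\end{document}
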